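\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rank}{rank}

\title{Sampling Points on Algebraic Varieties with a Single Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheraghchi and Shokrollahi showed that a common zero of a constant number of polynomials over a large finite field can be sampled almost uniformly in polynomial time. We give a short proof of their theorem. Our sampler chooses one random linear projection and runs rejection sampling on its fibers. With high probability all the fibers are finite, and then every zero is produced with exactly the same probability in each round.
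\end{abstract}

\section{Introduction}

Given a short description of a large set, how hard is it to draw a uniformly random element? For sets of $\NP$ witnesses, Jerrum, Valiant and Vazirani \cite{JVV} related this task to approximate counting, and Bellare, Goldreich and Petrank \cite{BGP} solved it with an $\NP$ oracle. Cheraghchi and Shokrollahi \cite{CS} found an algebraic setting in which no oracle is needed.

\begin{thm}[Main theorem, \cite{CS}]\label{thm:main}
For every constant $k\ge1$ there is a randomized algorithm with the following property. Let $n>k$, $d\ge1$ and $\eps>0$, and let the prime power $q$ be sufficiently large in terms of these parameters. Given $f_1,\dots,f_k\in\F_q[x_1,\dots,x_n]$ of degree at most $d$ that define a variety $V$ of co-dimension $k$, the algorithm returns a point of $\F_q^n$ whose distribution is $(6/q^{1-\eps})$-close to uniform on $V(\F_q)$. It runs in worst-case time polynomial in $n$, $d$, $\log q$ and the length of the input.\footnote{Polynomials are given as lists of monomials. The statement presupposes that $V(\F_q)$ is nonempty.}
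\end{thm}

The sampler of \cite{CS} intersects $V$ with a fresh random $k$-dimensional affine subspace in every round. The probability of a point then depends on how many subspaces through it meet $V$ in a finite set, and these numbers must be shown to be nearly equal. The analysis uses a degree bound for elimination with parameters, estimates for the number of subspaces, a point count for reducible varieties, a double counting argument, and a sampler for almost regular bipartite graphs.

All five steps can be dropped if the subspaces are kept \emph{parallel}. Parallel subspaces partition $\F_q^n$, so every point lies in exactly one of them and there is nothing to compare. They also share their points at infinity, so a single condition there makes all the intersections finite at once. We verify this condition in Section~\ref{sec:proj} and deduce the theorem in Section~\ref{sec:sample}. The background tools are ones that \cite{CS} also needs: B\'ezout's inequality, the Lang--Weil estimate, and a solver for systems in a constant number of variables.

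The point count in \cite{CS} tacitly uses the following assumption:
\begin{equation}\label{eq:star}
\text{some absolutely irreducible component of $V$ of top dimension is defined over $\F_q$.}\tag{$*$}
\end{equation}
It fails, for example, for the plane curve $x_1^2=ax_2^2$ with $a$ a non-square, which has only one rational point. Under \eqref{eq:star}, our proof ends in Section~\ref{sec:sample} and works for all
\begin{equation}\label{eq:q}
q\ge\max\{20nd^{5k},\,(nd^k)^{1/\eps}\}.
\end{equation}
Since \eqref{eq:star} is not part of the statement, Section~\ref{sec:few} treats the remaining inputs, which the argument of \cite{CS} does not cover.

\subsection*{Connection with Earlier Work}

The closest antecedent of our sampler is due to von zur Gathen, Shparlinski and Sinclair \cite{GSS}, who generate uniform points on a plane curve by rejection sampling on vertical lines. Matera, P\'erez and Privitelli \cite{MPP} remark that this also applies to hypersurfaces. The projection we use in higher co-dimension is the classical one from Noether normalization. Cafure and Matera \cite{CMpoint} use a random normalization, analyzed through Chow forms, to find one rational point of an absolutely irreducible variety. We analyze it by the standard method of cutting with one random hyperplane at a time (see, e.g., \cite[Lemma~4.9]{AGS}). These ingredients are therefore known. Our contribution is the observation that together they replace the analysis of \cite{CS}.

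\section{Preliminaries and Basic Facts}

Varieties are zero sets over the algebraic closure $K$ of $\F_q$. They may be reducible, and their components are taken over $K$. We write $V(\F_q)=V\cap\F_q^n$ for the set of rational points. Two distributions are \emph{$\eta$-close} if the probabilities they give to any event differ by at most $\eta$.

We use three textbook facts about dimension \cite[Chapter~I]{Sha}. A proper subvariety of an irreducible variety has smaller dimension. A projective variety of positive dimension meets every hyperplane. If a morphism $X\to Y$ has finite fibers, then $\dim X\le\dim Y$.

The \emph{degree} of a variety is the sum of the degrees of all its components. It is unchanged by projective closure and satisfies \emph{B\'ezout's inequality} $\deg(X\cap Y)\le\deg X\cdot\deg Y$ \cite{Hei}. Thus $m$ equations of degree at most $d$ define a variety of degree at most $d^m$. Also, a variety of degree at most $D$ meets any linear or affine subspace in at most $D$ components.

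We need the Lang--Weil estimate \cite{LW} only for irreducible varieties. The following explicit form is due to Cafure and Matera.

\begin{thm}[\cite{CMcount}]\label{thm:LW}
Let $Z\subseteq K^n$ be an absolutely irreducible variety defined over $\F_q$, of dimension $r>0$ and degree $\delta$. If $q>2(r+1)\delta^2$, then
\[
\bigl|\,|Z(\F_q)|-q^r\bigr|\le(\delta-1)(\delta-2)q^{r-1/2}+5\delta^{13/3}q^{r-1}.
\]
\end{thm}

The last tool is the solver. It is standard, and we recall a proof to make its cost explicit.

\begin{lem}\label{lem:solve}
Let $g_1,\dots,g_m\in\F_q[t_1,\dots,t_k]$, with $1\le k\le m$, have degree at most $d$ and zero set $S\subseteq K^k$. In time polynomial in $(2d)^{m^2}$, $\log q$ and $s$, one can decide whether $S$ is finite and, if so, list $S(\F_q)$ with failure probability at most $2^{-s}$.
\end{lem}

\begin{proof}
We use a weak form of the effective Nullstellensatz \cite{Kol}: if $h\in\F_q[t_1,\dots,t_k]$ vanishes on $S$, then some power of $h$ equals $\sum a_ig_i$ with $\deg a_i\le(1+\deg h)(6d)^k$. If $S$ is finite, it is a Galois-stable set of at most $d^m$ points, so for each $j$ some nonzero $h\in\F_q[t_j]$ of degree at most $d^m$ vanishes on it. Hence $S$ is finite if and only if, for each $j$, some nonzero polynomial in $t_j$ alone equals $\sum a_ig_i$ with $\deg a_i\le(1+d^m)(6d)^k$. Search for these $k$ polynomials by linear algebra, find their roots in $\F_q$ by Rabin's randomized polynomial-time algorithm \cite{Rab}, and test every $k$-tuple of roots.
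\end{proof}

\section{A Projection with Finite Fibers}\label{sec:proj}

Let $V\subseteq K^n$ have dimension $r$ and degree at most $D$. We call a matrix $L\in\F_q^{r\times n}$ \emph{good} if all the fibers
\[
V_b=\{x\in V: Lx=b\},\qquad b\in K^r,
\]
are finite. In that case each fiber has at most $D$ points, by B\'ezout's inequality. Moreover $\rank L=r$, because $V$ maps to the image of $L$ with finite fibers.

\begin{lem}\label{lem:good}
A uniformly random $L\in\F_q^{r\times n}$ is good with probability at least $1-rD/q$.
\end{lem}

\begin{proof}
Let $\ell_1,\dots,\ell_r$ be the rows of $L$, viewed as linear forms in $x_1,\dots,x_n$. Let $\overline V\subseteq\PP^n$ be the projective closure of $V$, with $x_0=0$ the hyperplane at infinity, and put
\[
X_i=\overline V\cap\{x_0=\ell_1=\dots=\ell_i=0\},\qquad 0\le i\le r.
\]
No component of $\overline V$ lies at infinity, so $\dim X_0\le r-1$.

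Fix $\ell_1,\dots,\ell_{i-1}$, and choose a point $(0:y)$ on each of the at most $D$ components of $X_{i-1}$. Some coordinate $y_j$ is nonzero. Given the other coefficients of $\ell_i$, at most one value of the $j$th makes $\ell_i(y)=0$, so this event has probability at most $1/q$. Hence, except with probability $D/q$, the form $\ell_i$ vanishes on no component of $X_{i-1}$, and then $X_i$ is empty or has smaller dimension than $X_{i-1}$. By a union bound, $X_r$ is empty with probability at least $1-rD/q$.

If some fiber $V_b$ is infinite, its projective closure has a point with $x_0=0$. This point lies in $\overline V$ and satisfies $Lx=x_0b=0$, so it belongs to $X_r$. Thus $L$ is good whenever $X_r$ is empty.
\end{proof}

\section{Sampling Rational Points}\label{sec:sample}

A good matrix gives each rational point of $V$ a unique address $(b,j)$, consisting of its fiber and its position in that fiber. The sampler guesses addresses until it finds one that is in use.

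\begin{algorithm}[ht]
\caption{$\mathsf{FiberSample}$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Equations for $V$, its dimension $r$, and a bound $D$ on its degree.
\STATE Choose $L\in\F_q^{r\times n}$ uniformly. If $\rank L<r$, output the zero vector and stop.
\FOR{$T=\lceil 2D\ln q\rceil$ rounds}
\STATE Choose $b\in\F_q^r$ and $j\in\{1,\dots,D\}$ uniformly and independently.
\STATE If $V_b$ is finite and has at least $j$ rational points, output the $j$th of them in lexicographic order and stop.
\ENDFOR
\STATE Output the zero vector.
\end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop:sample}
Let $V\subseteq K^n$ have dimension $r<n$, satisfy \eqref{eq:star}, and be given by $m$ equations over $\F_q$ of degree at most $d$. Put $D=d^m$ and suppose $q\ge20nD^5$. Then Algorithm~\ref{alg} can be implemented in worst-case time polynomial in $n$, $(2d)^{m^2}$, $\log q$ and the length of the input, with output $\frac{rD+2}{q}$-close to uniform on $V(\F_q)$.
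\end{prop}

\begin{proof}
Fix a good $L$. A given point of $V(\F_q)$ is output for exactly one pair $(b,j)$, so in each round it has probability exactly $1/(Dq^r)$. Conditioned on some round succeeding, the output is therefore uniform on $V(\F_q)$.

Apply Theorem~\ref{thm:LW} to the component in \eqref{eq:star}. As $q\ge20nD^5$, both error terms are at most $q^r/4$, so $|V(\F_q)|\ge q^r/2$. (For $r=0$ this is immediate from \eqref{eq:star}.) Each round thus succeeds with probability at least $1/(2D)$, and all rounds fail with probability at most $e^{-T/(2D)}\le1/q$. By Lemma~\ref{lem:good}, the output is $\frac{rD+1}{q}$-close to uniform.

To implement a round, parametrize $\{Lx=b\}$ by $k=n-r\le m$ variables and substitute into the equations. Each monomial becomes a product of at most $d$ affine forms, which expands into at most $(d+1)^k$ terms. Now apply Lemma~\ref{lem:solve}. In total there are at most $N=rn+T(r+2)$ solver calls and uniform draws from $\F_q$ or $\{1,\dots,D\}$. Using fair coins, each can be done within the stated time bound with failure probability at most $1/(Nq)$. On a failure we output the zero vector, which adds at most $1/q$ to the error.
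\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \eqref{eq:star}]
Apply Proposition~\ref{prop:sample} with $m=k$ and $r=n-k$. The time is polynomial because $k$ is constant. For $q$ as in \eqref{eq:q}, the error is at most $3nd^k/q\le3/q^{1-\eps}$.
\end{proof}

\section{Varieties with Few Rational Points}\label{sec:few}

To dispense with \eqref{eq:star}, we first shrink $V$ by the classical decomposition-intersection procedure (see \cite{FJ}, and \cite{HW} for its algorithmic use). Here we rely on the fact that Theorem~\ref{thm:main} does not limit how large $q$ must be. Call a quantity \emph{bounded} if it is at most some function of $n,d,k$. Call a computation \emph{cheap} if it takes time $C(\log q)^{O(1)}$ and fails with probability at most $C/q$, where $C$ is bounded and the exponent is absolute.

We use two classical facts. An irreducible variety of degree at most $\Delta$ is the zero set of polynomials of degree at most $\Delta$ \cite{Hei}. Every first-order formula about fields can be effectively converted to a quantifier-free one that is equivalent over all algebraically closed fields \cite{FJ}.

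\begin{lem}\label{lem:shrink}
For $V$ as in Theorem~\ref{thm:main}, there is a variety $W\subseteq V$ with $W(\F_q)=V(\F_q)$ whose components are all defined over $\F_q$. Its dimension, and equations for it over $\F_q$ of bounded number and degree, can be computed cheaply.
\end{lem}

\begin{proof}
Let $\sigma$ raise all coordinates to the $q$th power. Split $V$ into components. Keep each component $Z$ with $\sigma Z=Z$, and for every other component recurse on $Z\cap\sigma Z$. This intersection has the same rational points as $Z$ and smaller dimension, so the recursion has depth at most $n$. Let $W$ be the union of the varieties kept. Each of them is $\sigma$-stable, so expanding its equations in a basis over $\F_q$ gives equations for it over $\F_q$. Products of these define $W$.

It remains to find the components of a variety $X$ whose equations have bounded number and degree and lie over an extension of bounded degree. Let $\Delta$ be the B\'ezout bound for $X$. By a \emph{cover} we mean a list of $\Delta$ possibly empty varieties with union $X$, each given by $\binom{n+\Delta}{n}$ equations of degree at most $\Delta$. The components form a cover, and it \emph{refines} every cover, meaning that each of its members lies in a member of the other. Conversely, if a cover refines every cover, its maximal members are the components.

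Being such a cover is a first-order condition on boundedly many coefficients, which we choose one at a time. By quantifier elimination, the values of the next coefficient that extend to a solution are described by a bounded Boolean combination of univariate equations of bounded degree. Factoring \cite{Rab} cheaply finds such a value in an extension of bounded degree. Inclusions and dimensions are also first-order, hence cheap to determine: $\dim X\le r$ if and only if some linear map to $K^r$ has at most $\Delta$ points of $X$ in every fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Compute $W$. It is nonempty and satisfies \eqref{eq:star}, so Proposition~\ref{prop:sample} applies to it for large $q$. For some bounded $C$, the total error is at most $C/q$ and the total time is $C(\log q)^{O(1)}$. Both are as required once $C\le\min\{q^\eps,\log q\}$.
\end{proof}

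\section{Concluding Remarks}

Among the questions left in \cite{CS} are to give a concrete bound on the field size and to make the error an independent parameter. Under \eqref{eq:star}, the bound \eqref{eq:q} answers the first.

In the setting of Proposition~\ref{prop:sample}, the second is answered by the Karp--Luby method for sampling from a union \cite{KL}. Draw $s$ independent matrices $L_1,\dots,L_s$. Say that $i$ \emph{reaches} $x$ if $L_i$ has rank $r$ and its fiber through $x$ is finite, which Lemma~\ref{lem:solve} can test. In each round, choose $i$ uniformly and, if $L_i$ has rank $r$, proceed as before. Keep the resulting point only if no smaller index reaches it. Except with probability $2^{-s}$, some $L_i$ is good, and then every rational point has probability exactly $1/(sDq^r)$ per round. With $2s^2D$ rounds and subroutine failures totalling at most $2^{-s}$, the error is at most $3\cdot2^{-s}$. The time grows by a factor polynomial in $s$.

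Our argument does not give polynomial time for growing co-dimension, and without \eqref{eq:star} it gives no polynomial bound on the required field size.

\end{document}
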